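\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}

\title{Noether's Bound Holds for Irreducible Representations\\ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

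\begin{abstract}
Let $G$ be a finite group, $k$ a field of characteristic $p$, and $P$ a Sylow $p$-subgroup of $G$. We prove that Noether's bound $\beta\bigl(k[V]^G\bigr)\leq|G|$ holds for every irreducible $G$-module $V$, whether or not $p$ divides $|G|$. More generally, it holds for every submodule of a permutation module of dimension at most $[G:P]$. For an arbitrary module $V$ we prove that $\beta\bigl(k[V]^G\bigr)\leq\frac34|G|+(\dim V-1)(|P|-1)$ unless $G/O_p(G)$ is cyclic, which extends the theorem of Domokos, Heged\H{u}s and Sezer to the modular case. It follows that Noether's bound can fail for $V$ only if $G$ has fewer than $4\dim V$ Sylow $p$-subgroups. We also establish the bound for all pseudo-reflection groups and for all representations of dimension at most three.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group acting linearly on a vector space $V$ of finite dimension $n\geq1$ over a field $k$. Then $G$ acts on the graded ring $k[V]=\Sym(V^*)$, and the invariants form a finitely generated algebra $k[V]^G$. The Noether number $\beta(V)=\beta(k[V]^G)$ is the least $d$ such that this algebra is generated in degrees at most $d$. We say that \emph{Noether's bound} holds for $V$ if $\beta(V)\leq|G|$. In our results $k$ has characteristic $p>0$, $P$ is a Sylow $p$-subgroup of $G$, and $O_p(G)$ is the largest normal $p$-subgroup of $G$. The modular case is the case $P\neq1$.

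Noether \cite{Noe} established her bound in characteristic zero, and Fleischmann \cite{Fl} and Fogarty \cite{Fo} extended it to all non-modular representations. For non-cyclic groups it was lowered to $\frac34|G|$ by Domokos and Heged\H{u}s \cite{DH} in characteristic zero, and by Sezer \cite{Se} in the whole non-modular case. In the modular case Richman \cite{Ri} showed that the Noether numbers of direct sums of copies of a faithful module are unbounded. The bound also fails for indecomposable modules: the four-dimensional one for the cyclic group of order $p\geq5$ has Noether number $2p-3$ \cite{FSSW}.

The standard modular substitutes grow with the dimension. Symonds \cite{Sy} proved that $\beta(V)\leq n(|G|-1)$ for $n,|G|\geq2$, and G\"obel \cite{Go} proved that $\beta(V)\leq\max\{n,\binom n2\}$ for permutation modules. Anwar \cite{An} recently disproved Wehlau's conjecture that $\beta(U)\leq\beta(V)$ for submodules $U\subseteq V$, so a bound for a module does not automatically pass to its submodules.

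In this paper we show that Noether's bound itself holds for large classes of modular representations, with no hypothesis on the structure of the invariant ring. The first theorem is the principal one.

\begin{theorem}\label{thm:main}
Let $V$ be a submodule of a permutation module of dimension at most $[G:P]$. Then $\beta(V)\leq|G|$. In particular, Noether's bound holds for every irreducible module, for every direct sum of pairwise non-isomorphic irreducible modules, and for every transitive permutation module of dimension prime to $p$.
\end{theorem}

The second theorem applies to all modules. For $P=1$ its first assertion is the theorem of Domokos, Heged\H{u}s and Sezer.

\begin{theorem}\label{thm:noncyclic}
If $G/O_p(G)$ is not cyclic, then every $G$-module $V$ of dimension $n$ satisfies
\[
\beta(V)\leq\tfrac34|G|+(n-1)(|P|-1).
\]
If $G$ has at least $4(n-1)$ Sylow $p$-subgroups, then $\beta(V)\leq|G|$. In particular, Noether's bound holds whenever $p\geq4n-5$ and $P$ is not normal.
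\end{theorem}

For completely reducible modules the term $\frac34|G|$ can be replaced by one that is much smaller when $P$ is large.

\begin{theorem}\label{thm:semisimple}
If $V$ is completely reducible, then
\[
\beta(V)\leq[G:P]\Bigl(1+\frac12+\cdots+\frac1{|P|}\Bigr)+n(|P|-1).
\]
\end{theorem}

A pseudo-reflection is an element $\sigma\in\GL(V)$ such that $\sigma-1$ has rank one. This includes transvections.

\begin{theorem}\label{thm:reflection}
If $G\leq\GL(V)$ and the pseudo-reflections in $G$ generate a subgroup of index prime to $p$, then $\beta(V)\leq|G|$.
\end{theorem}

\begin{theorem}\label{thm:three}
If $n\leq3$, then $\beta(V)\leq|G|$.
\end{theorem}

By the example above, Theorem~\ref{thm:three} does not extend to $n=4$. Noether's bound is conjectured to hold whenever $k[V]^G$ is Cohen--Macaulay (see \cite{KKM}). We do not settle that conjecture in general.

The proofs rest on a covering argument. In Fogarty's proof, as simplified by Benson, one multiplies $|G|$ linear factors, each of which vanishes on the graph of one element of $G$; the formulation in terms of graphs goes back to Derksen \cite{De}. In the modular case only $P$-invariant products can be averaged, and this raises the degrees. On the other hand, an irreducible module in characteristic $p$ is spanned by vectors fixed by Sylow $p$-subgroups, and a factor built from such a vector vanishes on many graphs at once. We choose these factors greedily, as in the covering theorem of Stein and Lov\'asz \cite{St,Lo}, and show that the saving outweighs the cost.

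Section~\ref{sec:tools} sets up this argument. The theorems are proved in Sections~\ref{sec:main}--\ref{sec:further}, and the last section ends with examples showing that the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:noncyclic} cannot be dropped.

\section{The Hilbert ideal and coverings of $G/P$}\label{sec:tools}

Noether numbers do not change under extension of the field, and the hypotheses of the theorems are preserved by it. We therefore take $k$ to be algebraically closed. We write
\[
S=k[V],\qquad R=S^G,\qquad q=|P|,\qquad m=[G:P].
\]
The Hilbert ideal is $\fh=R_+S$. Let $b(V)=b(G,V)$ be the least $d$ with $S_d\subseteq\fh$. Thus $b(V)-1$ is the top degree of the coinvariant algebra $S/\fh$, which is studied in \cite{KS}. The following facts are standard.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $U\subseteq V$ is a submodule, then $b(U)\leq b(V)$.
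\item If $f_1,\ldots,f_n$ is a homogeneous system of parameters of $S$, then $S_d\subseteq(f_1,\ldots,f_n)$ for $d>\sum_i(\deg f_i-1)$.
\item If the members of a basis of $V^*$ have $G$-orbits of lengths $o_1,\ldots,o_n$, then $b(V)\leq1+\sum_i(o_i-1)$.
\item If $N$ is a normal subgroup of index prime to $p$, then $\beta(S^G)\leq[G:N]\,\beta(S^N)$.
\item If $H$ is a non-cyclic subgroup of order prime to $p$, then $b(H,V)\leq\frac34|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), restriction $k[V]\to k[U]$ is onto and maps invariants to invariants. Part (b) follows from the Hilbert series of a complete intersection. For (c), a linear form $x$ with orbit of length $o$ is a root of the product of the $T-x'$ over its orbit, so $x^o\in\fh$. Part (d) is the theorem of Fleischmann and Fogarty applied to the action of $G/N$ on $S^N$.

For (e), the part of $k[V\oplus kH]^H$ of degree one in the second summand is isomorphic to $S$ as an $S^H$-module. A minimal generator of this module of degree $d$ is an indecomposable invariant of total degree $d+1$. Hence $b(H,V)\leq\beta(k[V\oplus kH]^H)$, and the latter is at most $\frac34|H|$ by \cite{Se}.
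\end{proof}

In the non-modular case the inequality $\beta(V)\leq b(V)$ follows by averaging. We need it in the modular case, and we derive it from two known facts. For a $p$-subgroup $Q\leq G$, consider the Brauer quotient
\[
B=S^Q\Big/\sum_{Q'<Q}\Tr_{Q'}^Q\bigl(S^{Q'}\bigr).
\]
First, restriction to $V^Q$ induces a homomorphism $B\to k[V^Q]$ with nilpotent kernel \cite{Fl98}, \cite[Theorem~3.1]{Sy2}. Second, $B$ has regularity at most zero, that is, its $i$th local cohomology module vanishes in degrees greater than $-i$ \cite[Lemma~4.3 and Proposition~4.4]{Sy2}. Transfers and the quotient by them are treated separately below, as they are in \cite{FSSW}.

\begin{proposition}\label{prop:beta}
One has $\beta(V)\leq b(V)$.
\end{proposition}

\begin{proof}
Put $b=b(V)$, and let $A$ be the subalgebra of $R$ generated in degrees at most $b$. Then $S_b\subseteq A_+S$, so the $A$-module $S$ is generated in degrees less than $b$. We show by induction on $|Q|$ that the same holds for $S^Q$, for every $p$-subgroup $Q$. Since $\Tr_P^G:S^P\to R$ is $A$-linear and onto, this gives $R=A$.

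Let $Q\neq1$. By induction it is enough to show that $B$ is generated over $A$ in degrees less than $b$. Put $W=V^Q$ and $s=\dim W$, and let $C$ and $\fn$ be the image and the kernel of $B\to k[W]$. Translations by vectors of $W$ commute with $Q$, so the additive group $W$ acts on $B$, $\fn$ and $C$.

Let $M$ be a finitely generated graded $C$-module with a linear $W$-action such that $w(cx)=w(c)w(x)$, and such that $w(x)-x$ has only terms of lower degree when $x$ is homogeneous. We claim that $M$ is free; this is the usual argument for Hopf modules. A nonzero homogeneous $x\in M$ of least degree is fixed by $W$. Its annihilator is therefore a proper homogeneous ideal of $C$ that is stable under translations. The functions in it vanish at $0$, hence on all of $W$. So $Cx$ is free and $W$-stable, and induction on the number of generators applies to $M/Cx$.

The claim applies to each $\fn^i/\fn^{i+1}$. Hence $B$ has a finite filtration by graded $A$-submodules with quotients of the form $C(-j)$. It also applies to $k[W]$. Let $e$ be the largest degree in a homogeneous $C$-basis of $k[W]$.

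Take local cohomology with respect to $A_+$. That of $k[W]$ is concentrated in $H^s$, which has top degree $-s$. Hence that of $C$ is concentrated in $H^s$, which has top degree $-s-e$. So $H^s$ is exact on the filtration of $B$, and $H^s(B)$ is nonzero in degree $j-s-e$ for each quotient $C(-j)$. As $B$ has regularity at most zero, $j\leq e$.

Let $c$ be the top degree of $C/A_+C$. By freeness, $k[W]/A_+k[W]$ has top degree $c+e$. It is a quotient of $S/A_+S$, so $c+e<b$. Each quotient $C(-j)$ is thus generated over $A$ in degrees at most $c+j<b$, and $B$ is generated in degrees less than $b$.
\end{proof}

We now define the ideals used in the covering argument. Regard $S^P\otimes S$ as the ring of polynomial functions $F(x,y)$ on $V\times V$ that are $P$-invariant in $x$. For a subset $Y\subseteq G/P$ put
\[
\fa(Y)=\bigl\{F(0,y):F\in S^P\otimes S,\ F(v,\gamma v)=0\text{ for all }v\in V\text{ and }\gamma P\in Y\bigr\}.
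\]
This is an ideal of $S$. Clearly $\fa(\emptyset)=S$, and for all $Y,Z\subseteq G/P$,
\begin{equation}\label{eq:product}
\fa(Z)\,\fa(Y\setminus Z)\subseteq\fa(Y).
\end{equation}

\begin{lemma}\label{lem:ideals}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\fa(G/P)\subseteq\fh$.
\item Let $K\leq G$, let $f\in S^K$ be homogeneous of positive degree, and let $Z$ be a $K$-orbit on $G/P$. Then $e=q|Z|/|K|$ is a divisor of $q$, and $f^e\in\fa(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $F\in S^P\otimes S$ vanishes at all points $(v,\gamma v)$. Put $\widetilde F(x,y)=\sum_{P\sigma}F(\sigma x,y)$, where the sum is over the right cosets of $P$. Then $\widetilde F\in R\otimes S$, so
\[
\widetilde F(x,y)=mF(0,y)+\sum_ir_i(x)s_i(y)\qquad(r_i\in R_+,\ s_i\in S).
\]
Since $\widetilde F(y,y)=0$ and $m\neq0$ in $k$, we get $F(0,y)\in\fh$.

(b) Let $\gamma P\in Z$. The double coset $K\gamma P$ consists of $e=[P:P\cap\gamma^{-1}K\gamma]$ right cosets of $K$. Put
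\[
F(x,y)=\prod_{K\sigma\subseteq K\gamma P}\bigl(f(y)-f(\sigma x)\bigr).
\]
The action of $P$ on $x$ permutes the factors. For each $\sigma\in K\gamma P$, one factor vanishes at all points $(v,\sigma v)$. Finally, $F(0,y)=f(y)^e$.
\end{proof}

Let $\kappa$ be a positive integer. A \emph{$\kappa$-system} is a homogeneous system of parameters $f_1,\ldots,f_n$ of $S$, together with subgroups $K_i$ fixing $f_i$, such that for every $i$:
\begin{enumerate}[label=(\roman*),nosep]
\item $|K_i|\geq\kappa\deg f_i$;
\item $(q|Z|/|K_i|)\deg f_i$ divides $q$ for every $K_i$-orbit $Z$ on $G/P$.
\end{enumerate}
For linear forms, (ii) is automatic by Lemma~\ref{lem:ideals}(b). So a basis of $V^*$ whose members have stabilizers of order at least $\kappa$ is a $\kappa$-system.

Call a pair $(d,Y)$ \emph{bad} if $S_d\not\subseteq\fa(Y)$. In a bad pair, $Y$ is nonempty. By Lemma~\ref{lem:ideals}(a), the pair $(d,G/P)$ is bad whenever $0\leq d<b(V)$. The next lemma is the greedy step.

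\begin{lemma}\label{lem:step}
Suppose that $S$ has a $\kappa$-system. Let $(d,Y)$ be bad, with $d>n(q-1)$ and $|Y|=u$. Then there is a bad pair $(d-\delta,Y')$, with $|Y'|=u-w$, such that $\delta$ divides $q$ and
\[
\frac{qw}{\delta}\geq\Bigl\lceil\frac{\kappa u}{m}\Bigr\rceil.
\]
\end{lemma}

\begin{proof}
The $K_i$-orbits partition $G/P$, so one of them, say $Z_i$, satisfies $|Z_i\cap Y|\geq|Z_i|u/m$. Put $e_i=q|Z_i|/|K_i|$ and $\delta_i=e_i\deg f_i$. Then $\delta_i$ divides $q$, and $q|Z_i|\geq\kappa\delta_i$. By Lemma~\ref{lem:standard}(b),
\[
S_d=\sum_{i=1}^nf_i^{e_i}S_{d-\delta_i}.
\]
Since $f_i^{e_i}\in\fa(Z_i)$, it follows from \eqref{eq:product} that $(d-\delta_i,Y\setminus Z_i)$ is bad for some $i$. Take $\delta=\delta_i$ and $w=|Z_i\cap Y|$. Then $qw/\delta\geq\kappa u/m$, and $qw/\delta$ is an integer.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proposition}\label{prop:permutation}
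If $V$ is a permutation module of dimension $n\leq m$, then $b(V)\leq|G|$.
\end{proposition}

\begin{proof}
Put $t=m(q-1)/2$. We first show that every bad pair $(d,Y)$ with $|Y|=u$ satisfies
\begin{equation}\label{eq:finish}
d\leq(u-1)q+t.
\end{equation}
Choose $\gamma P\in Y$ and put $K=\gamma P\gamma^{-1}$. Let $o_1,o_2,\ldots$ be the lengths of the $K$-orbits on the permuted variables. The elementary symmetric functions of these orbits form a homogeneous system of parameters $h_1,\ldots,h_n$, with $\deg h_i\leq q$ and
\[
\sum_i(\deg h_i-1)=\sum_j\frac{o_j(o_j-1)}2\leq\frac{n(q-1)}2\leq t.
\]
Each $h_i$ lies in $\fa(\{\gamma P\})$, by Lemma~\ref{lem:ideals}(b) with $e=1$. If $d\leq t$, then \eqref{eq:finish} holds. Otherwise $S_d\subseteq(h_1,\ldots,h_n)$, so by \eqref{eq:product} some pair $(d-\deg h_i,Y\setminus\{\gamma P\})$ is bad. Then $u\geq2$, and \eqref{eq:finish} follows by induction on $u$.

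Now suppose that $b(V)>|G|=mq$, so that $(mq,G/P)$ is bad. Each variable has an orbit of length at most $m$, hence a stabilizer of order at least $q$. So the variables form a $q$-system. For a pair $(d,Y)$ with $|Y|=u$ write
\[
E=mq-d,\qquad L=m-u.
\]
Thus $E$ is the degree spent and $L$ is the number of cosets covered. In these terms \eqref{eq:finish} says that every bad pair satisfies
\begin{equation}\label{eq:surplus}
qL-E\leq t-q.
\end{equation}

Start from $(mq,G/P)$, and apply Lemma~\ref{lem:step} as long as $E<m$ and $u>m/q$. This is possible because $E<m$ implies $d>m(q-1)\geq n(q-1)$. Each step increases $E$ by some $\delta$ with $1\leq\delta\leq q$, and increases $L$ by some $w$ with
\[
qw\geq2\delta\qquad\text{and}\qquad u-w\leq u\Bigl(1-\frac\delta m\Bigr).
\]
The process therefore stops, and the final bad pair satisfies
\[
qL\geq2E,\qquad u\leq m\exp(-E/m),\qquad E\leq m+q-1.
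\]
For this pair, either $u\leq m/q$ or $E\geq m$. There are three cases.

If $u\leq m/q$, then $qL-E\geq qL/2\geq m(q-1)/2=t$.

If $E\geq m$ and $q\leq3$, then $qL-E\geq E\geq m\geq t$.

If $E\geq m$ and $q\geq4$, then $u\leq m\exp(-1)<3m/8$, and hence
\[
qL-E\geq m\Bigl(\frac{5q}8-1\Bigr)-q+1\geq t-q+1.
\]

Each case contradicts \eqref{eq:surplus}. Hence $b(V)\leq|G|$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Let $V$ be a submodule of a permutation module $X$ with $\dim X\leq m$. By Proposition~\ref{prop:beta}, Lemma~\ref{lem:standard}(a) and Proposition~\ref{prop:permutation},
\[
\beta(V)\leq b(V)\leq b(X)\leq|G|.
\]

The special cases follow over any field of characteristic $p$. If $U$ is irreducible, then $\Hom_G(U,k[G/P])\cong\Hom_P(U,k)\neq0$, so $U$ embeds in the permutation module $k[G/P]$. A sum of pairwise non-isomorphic irreducible submodules is direct, so every multiplicity-free completely reducible module embeds in $k[G/P]$ as well. Finally, if a transitive permutation module has dimension prime to $p$, then its dimension divides $m$. \qed

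\section{Proofs of Theorems~\ref{thm:noncyclic} and~\ref{thm:semisimple}}

Write $H_\kappa=1+\frac12+\cdots+\frac1\kappa$.

\begin{proposition}\label{prop:system}
If $S$ has a $q$-system, then $b(V)\leq mH_q+n(q-1)$. If $S$ has a $2$-system and $m\geq2$, then $b(V)\leq\frac34|G|+(n-1)(q-1)$.
\end{proposition}

\begin{proof}
Suppose that $S$ has a $\kappa$-system, and put $c(x)=q/\lceil\kappa x/m\rceil$ for $0<x\leq m$. This function is non-increasing. We claim that every bad pair $(d,Y)$ with $|Y|=u$ satisfies
\[
d\leq n(q-1)+\sum_{j=2}^uc(j).
\]
We may assume that $d>n(q-1)$. Lemma~\ref{lem:step} then gives a bad pair $(d-\delta,Y')$ with $1\leq|Y'|=u-w<u$ and
\[
\delta\leq w\,c(u)\leq\sum_{j=u-w+1}^uc(j).
\]
The claim follows by induction on $u$. Applied to the bad pair $(b(V)-1,G/P)$, it gives
\[
b(V)\leq n(q-1)+1+\int_1^mc(x)\,dx=n(q-1)+1+\frac{H_\kappa}{\kappa}|G|-\int_0^1c(x)\,dx.
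\]
If $\kappa=q$, then $c(x)\geq1$ everywhere. If $\kappa=2$ and $m\geq2$, then $c(x)=q$ on $(0,1]$. This gives the two bounds.
\end{proof}

We also need two facts from group theory.

\begin{lemma}\label{lem:groups}
Let $O$ be a normal $p$-subgroup of $G$, and let $\bar\sigma$ be an element of order $p$ in $\bar G=G/O$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $p=2$ and $O_2(\bar G)=1$, then $\bar\sigma$ inverts an element of odd prime order.
\item Suppose that $\bar\sigma$ normalizes a subgroup $\bar C$ of prime order $r\neq p$. Then $\bar C$ lifts to a subgroup $C\leq G$ of order $r$, and $\bar\sigma$ lifts to a $p$-element normalizing $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Baer--Suzuki theorem, $\bar\sigma$ and one of its conjugates generate a dihedral group that is not a $2$-group.

(b) Let $M$ and $M_0$ be the preimages of $\bar C\langle\bar\sigma\rangle$ and $\bar C$, and let $C$ be a Sylow $r$-subgroup of $M_0$. The Frattini argument gives $M=M_0N_M(C)=O\,N_M(C)$. Take the $p$-part of a lift of $\bar\sigma$ in $N_M(C)$.
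\end{proof}

\subsection*{Proof of Theorem~\ref{thm:noncyclic}}
Assume that $\bar G=G/O_p(G)$ is not cyclic. By Proposition~\ref{prop:beta}, it is enough to prove the displayed inequality for $b(V)$.

\smallskip
\emph{Case 1: $G$ has a non-cyclic subgroup $H$ of order prime to $p$.}
Put $b'=b(H,V)$, so that $b'\leq\frac34|H|$ by Lemma~\ref{lem:standard}(e). The group $H$ acts freely on $G/P$, with $a=m/|H|$ orbits. For each orbit $Z$, Lemma~\ref{lem:ideals}(b) gives $f^q\in\fa(Z)$ for all homogeneous $f\in S^H_+$. The $q$th power map is additive, so $\mu^q\in\fa(Z)$ for every monomial $\mu$ of degree $b'$. By \eqref{eq:product} and Lemma~\ref{lem:ideals}(a), $\fh$ contains the $q$th power of every monomial of degree $ab'$.

If a monomial has exponents $\alpha_1,\ldots,\alpha_n$ and degree $qab'+(n-1)(q-1)$, then
\[
\sum_i\lfloor\alpha_i/q\rfloor\geq ab'-\frac{q-1}q>ab'-1.
\]
So it is divisible by one of these $q$th powers. Since $qab'\leq\frac34|G|$, the inequality follows.

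\smallskip
\emph{Case 2: every subgroup of $G$ of order prime to $p$ is cyclic.}
By the Schur--Zassenhaus theorem, $p$ divides $|\bar G|$. Choose $\bar\sigma\in\bar G$ of order $p$. We claim that $\bar\sigma$ normalizes, but does not centralize, a subgroup of some prime order $r\neq p$.

For $p=2$ this is Lemma~\ref{lem:groups}(a). For odd $p$ the Sylow $2$-subgroups are cyclic, so $G$ is solvable by Burnside's normal complement theorem and the Feit--Thompson theorem. The Fitting subgroup of $\bar G$ then contains its centralizer. It has order prime to $p$ and cyclic Sylow subgroups. So $\bar\sigma$ acts nontrivially on one of these cyclic groups and, the action being coprime, on its subgroup of prime order. This proves the claim.

Lift to $C$ and $\sigma$ by Lemma~\ref{lem:groups}(b). Put $K=\langle\sigma\rangle$, $K_0=\langle\sigma^p\rangle$ and $z=|K_0|$. Then $K_0\leq O_p(G)$ and $|K|=pz$. Also $K_0$ centralizes $C$, because $[K_0,C]\subseteq O_p(G)\cap C=1$. Hence $\sigma$ permutes the nontrivial characters of $C$ in orbits of length $p$.

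We construct a $2$-system. Decompose $V^*$ into the weight spaces $V^*_\chi$ of $C$. From each orbit of nontrivial characters choose one character $\chi$, and choose a basis $x_1,\ldots,x_a$ of $V^*_\chi$ on which $K_0$ acts by unitriangular matrices. Put
\[
N_j=\prod_{\tau\in K_0}\tau x_j\qquad(1\leq j\leq a).
\]
The $N_j$ have the same common zeros as the $x_j$. Therefore the polynomials $\sigma^iN_j$, for $0\leq i<p$ and all $j$ and $\chi$, form a homogeneous system of parameters together with a basis of $(V^*)^C$.

Fix $\chi$ and $j$. Since $z$ is prime to $r$, the $p$ polynomials $\sigma^iN_j$ have distinct weights for $C$. So the space that they span is also spanned by the $C$-translates of the $K$-invariant $\sum_{i=0}^{p-1}\sigma^iN_j$. Replace them by $p$ such translates forming a basis of this space.

Each new parameter has degree $z$ and is fixed by a $C$-conjugate $K'$ of $K$, of order $pz\geq2z$. The subgroup $K_0\leq K'$ acts trivially on $G/P$, so every $K'$-orbit $Z$ has length $1$ or $p$. Hence $(q|Z|/|K'|)z=q|Z|/p$ divides $q$. The remaining parameters are linear and are fixed by $C$. We have obtained a $2$-system, and $m\geq r\geq2$. Proposition~\ref{prop:system} now gives the inequality.

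\smallskip
For the second assertion we may assume $n\geq2$. Let $N$ be the subgroup generated by the Sylow $p$-subgroups of $G$. It has more than one Sylow $p$-subgroup, so $N/O_p(N)$ is not cyclic. Moreover $[N:P]\geq4(n-1)$, so $(n-1)(q-1)\leq\frac14|N|$. The first assertion gives $\beta(S^N)\leq|N|$, and Lemma~\ref{lem:standard}(d) gives $\beta(S^G)\leq|G|$. Finally, if $P$ is not normal, then $G$ has at least $p+1$ Sylow $p$-subgroups. \qed

\subsection*{Proof of Theorem~\ref{thm:semisimple}}
Each irreducible summand of $V^*$ contains a nonzero $P$-fixed vector and is spanned by the translates of that vector. So $V^*$ has a basis whose members have stabilizers of order at least $q$. This basis is a $q$-system, and Propositions~\ref{prop:beta} and~\ref{prop:system} apply. \qed

\section{Further consequences}\label{sec:further}

\subsection*{Proof of Theorem~\ref{thm:reflection}}
By Lemma~\ref{lem:standard}(d) we may assume that $G\neq1$ is generated by pseudo-reflections. For a subgroup $H$ write $[H,V]=\sum_{\sigma\in H}(\sigma-1)V$; it suffices to take this sum over generators of $H$. Choose pseudo-reflections $\sigma_1,\ldots,\sigma_r\in G$ with $(\sigma_i-1)V=kv_i$ such that $v_1,\ldots,v_r$ is a basis of $[G,V]$. Extend this to a basis of $V$, and let $x_1,\ldots,x_n$ be the dual basis.

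For $i>r$ the form $x_i$ is invariant. For $i\leq r$ it is fixed by all $\sigma_j$ with $j\neq i$. Adjoining these $\sigma_j$ one at a time enlarges $[H,V]$ at each stage, so they generate a group of order at least $2^{r-1}$. Proposition~\ref{prop:beta} and Lemma~\ref{lem:standard}(c) give
\[
\beta(V)\leq1+r\Bigl(\frac{|G|}{2^{r-1}}-1\Bigr)\leq|G|,
\]
as required. \qed

\begin{proposition}\label{prop:pgroup}
If $n=3$ and $G\leq\GL(V)$ is a $p$-group, then $\beta(V)\leq|G|$.
\end{proposition}

\begin{proof}
Choose a basis $x,y,z$ of $V^*$ such that
\[
\sigma x=x,\qquad\sigma y=y+\lambda_\sigma x,\qquad\sigma z=z+\mu_\sigma y+\nu_\sigma x\qquad(\sigma\in G).
\]
If $\lambda_\sigma\mu_\sigma=0$ for all $\sigma$, then Theorem~\ref{thm:reflection} applies. So let $\rho\in G$ satisfy $\lambda_\rho\mu_\rho\neq0$.

Suppose that some $\tau\in G$ has $\mu_\tau=0$ and $\lambda_\tau\neq0$. Then $\tau$ fixes $z-(\nu_\tau/\lambda_\tau)y$, while the commutator of $\rho$ and $\tau$ is nontrivial and fixes $y$. Proposition~\ref{prop:beta} and Lemma~\ref{lem:standard}(c) give $\beta(V)\leq1+2(|G|/2-1)<|G|$.

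We may therefore assume that the normal subgroup $Z=\{\sigma:\mu_\sigma=0\}$ fixes $y$. Then $S^Z=k[x,y,w]$, where $w=\prod_{\sigma\in Z}\sigma z$. Put
\[
N=\prod_{\sigma\in G}\sigma z=\prod_{\sigma Z\in G/Z}\sigma w.
\]
The depth of $R$ is at least $\min\{n,\dim V^G+2\}=3$ by \cite{ES}, so $R$ is Cohen--Macaulay. As the invariant ring of a $p$-group it is factorial, and hence it is Gorenstein. Thus $\bar R=R/(x,N)R$ is Gorenstein of dimension one.

The zero set of $x$ and $N$ in $V$ is the union of the translates of the line $\ell=\{x=z=0\}$. At a point $v\neq0$ of $\ell$ we have $w(v)=0$, whereas $(\sigma w)(v)=(\mu_\sigma y(v))^{|Z|}\neq0$ for $\sigma\notin Z$. So the image of $v$ in $V/Z$ has trivial stabilizer in $G/Z$. Near that point the map $V/Z\to V/G$ is \'etale and $(x,N)=(x,w)$. It follows that $\bar R$ is generically reduced. It is Cohen--Macaulay and has one minimal prime, so it is a domain, and restriction to $\ell$ embeds it in $k[y]$.

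Thus $\bar R$ is spanned by the $y^i$ with $i$ in a semigroup $\Sigma$. The Hilbert series of $R$ is asymptotic to $|G|^{-1}(1-T)^{-3}$ at $T=1$, so that of $\bar R$ is asymptotic to $(1-T)^{-1}$. Hence $\Sigma$ contains all large integers. Let $F\geq-1$ be the largest integer outside $\Sigma$; it is the top degree of $H^1(\bar R)$. By \cite{Sy}, $H^3(R)$ vanishes in degrees greater than $-3$. Since $x$ and $N$ have degrees $1$ and $|G|$, we obtain $F\leq|G|-2$.

As $\bar R$ is Gorenstein, $\Sigma$ is symmetric \cite{Ku}, so exactly $(F+1)/2$ positive integers lie outside it. Let $d\geq F+3$. Among $i=1,\ldots,d-1$, at most $F+1<d-1$ values have $i\notin\Sigma$ or $d-i\notin\Sigma$. So $y^d$ is decomposable in $\bar R$. Therefore $\bar R$ is generated in degrees at most $F+2\leq|G|$, and hence $\beta(R)\leq|G|$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:three}}
We may replace $G$ by its image in $\GL(V)$. By Lemma~\ref{lem:standard}(d) we may also assume that $G$ is generated by $p$-elements. If $n\leq2$, then every nontrivial $p$-element is a transvection, and Theorem~\ref{thm:reflection} applies.

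Let $n=3$. If $V$ is irreducible, we apply Theorem~\ref{thm:main}. If all composition factors have dimension one, then they are trivial, and we apply Proposition~\ref{prop:pgroup}. In the remaining case the composition factors are $k$ and a two-dimensional module $M$. We show that $G$ is then generated by transvections.

The kernel $O$ of the action on $M$ is a $p$-group whose nontrivial elements are transvections. The quotient $\bar G=G/O$ is an irreducible subgroup of $\SL(M)$ generated by transvections. If $p$ is odd, then $-1\in\bar G$ by Dickson's classification of such groups. If $p=2$, then $O_2(\bar G)=1$ and Lemma~\ref{lem:groups}(a) applies. In both cases every transvection $\bar\sigma\in\bar G$ normalizes a subgroup $\bar C$ of prime order different from $p$. Since $\bar C\leq\SL(M)$, it has no nonzero fixed vector in $M$.

Lift to $C$ and $\sigma$ by Lemma~\ref{lem:groups}(b). Then $V=V^C\oplus[C,V]$ is isomorphic to $k\oplus M$ as a module for $C\langle\sigma\rangle$, so $\sigma$ is a transvection. These lifts and $O$ generate $G$, and Theorem~\ref{thm:reflection} completes the proof. \qed

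\medskip
We close with two examples in the spirit of Richman's lower bounds \cite{Ri}.

\begin{remark}
Theorem~\ref{thm:main} does not extend to all completely reducible modules, and the linear threshold $4(n-1)$ in Theorem~\ref{thm:noncyclic} is optimal up to a constant factor. Take $p=2$, and let $G$ be dihedral of order $2r$ with $r\geq3$ odd. Let $V^*$ have the basis $x_i,y_i$ for $1\leq i\leq3r$. A rotation multiplies $x_i$ by $\zeta$ and $y_i$ by $\zeta^{-1}$, where $\zeta$ has order $r$, and an involution exchanges $x_i$ and $y_i$.

An invariant of positive degree that is homogeneous of degree at most one in each pair $x_i,y_i$ vanishes on the subspace $x=y$. The invariant $x_1\cdots x_{3r}+y_1\cdots y_{3r}$ vanishes there only to first order, so it is indecomposable. Hence $\beta(V)\geq3r>|G|$, although $V$ is completely reducible and $G$ has $n/6$ Sylow $2$-subgroups.
\end{remark}

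\begin{remark}
If $G/O_p(G)$ is not cyclic, Theorem~\ref{thm:noncyclic} gives Noether's bound as soon as $[G:P]\geq4(n-1)$. No such statement holds for all groups. Let $G=P\times C$, where $P\neq1$ and $C$ is cyclic of order $m$ with faithful character $\chi$. Let $V^*$ consist of $q+2$ copies of the regular $P$-module, with variables $z_{i,\sigma}$ for $0\leq i\leq q+1$ and $\sigma\in P$. Let $C$ act by $\chi$ on copy $0$, by $\chi^q$ on copy $1$, and trivially on the others. Then
\[
f=\Bigl(\prod_{\sigma\in P}z_{0,\sigma}\Bigr)^{m-1}\sum_{\sigma\in P}z_{1,\sigma}\cdots z_{q+1,\sigma}
\]
is an invariant of degree $|G|+1$.

A multihomogeneous $P$-invariant is a linear combination of orbit sums of monomials, so it vanishes on $V^P$ unless its multidegree is divisible by $q$. The nonzero multidegrees that are divisible by $q$ and bounded by that of $f$ are $(jq,0,\ldots,0)$ with $0<j<m$, and these carry no $C$-invariants. So every decomposable invariant with the multidegree of $f$ vanishes to second order along $V^P$, while $f$ does not. Thus Noether's bound fails in dimension $q(q+2)$, however large $m$ is.
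\end{remark}

\end{document}
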